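# Pro-completion commutes with localization of fibration categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnea, Harpaz and Horel proved that the pro-category of a weak fibration category $C$ models $\mathrm{Pro}(C_\infty)$, provided that the induced model structure on $\mathrm{Pro}(C)$ exists. We remove this hypothesis and extend the theorem to every ∞-category with weak equivalences and fibrations. We construct a model structure presenting $\mathrm{Pro}(C_\infty)$ for every small weak fibration category and every left proper model category. We also show that the removed hypothesis can fail: it fails for the Joyal model structure.

## 1. Introduction

A *weak fibration category* is a category $C$ with finite limits and two subcategories $W$ and $\mathrm{Fib}$ containing the isomorphisms, subject to three axioms. The class $W$ satisfies two-out-of-three. The classes $\mathrm{Fib}$ and $\mathrm{Fib}\cap W$ are stable under base change. Every map factors as a map in $W$ followed by a map in $\mathrm{Fib}$.

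Write $\gamma\colon C\to C_\infty=C[W^{-1}]$ for the ∞-categorical localization. For a class $S$ of maps, let $\mathrm{Lw}(S)$ be the class of maps in $\mathrm{Pro}(C)$ that are isomorphic to a levelwise $S$-map. One calls $C$ *pro-admissible* if $\mathrm{Lw}(W)$ satisfies two-out-of-three.

A model structure on $\mathrm{Pro}(C)$ is *induced* if its cofibrations are ${}^\perp(\mathrm{Fib}\cap W)$, its trivial cofibrations are ${}^\perp\mathrm{Fib}$, and a factorization condition holds. That condition is automatic when $C$ is small or is a model category [BHH, 4.1.3, 4.1.8]. For a model category, the induced structure is also called the *strict* model structure.

### Previous results

The main theorem of Barnea, Harpaz and Horel is the following.

> **Theorem** [BHH, 5.2.1]. If $C$ is a weak fibration category and the induced model structure on $\mathrm{Pro}(C)$ exists, then $\mathrm{Pro}(C)_\infty\simeq\mathrm{Pro}(C_\infty)$.

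The induced structure is known to exist for model categories satisfying Condition N [EH], for proper or, more generally, pro-admissible model categories [Is2], and for pro-admissible weak fibration categories under size conditions [BS1]. Criteria for pro-admissibility appear in [BS3, Ba].

Blom and Moerdijk [BM] obtained a model structure and a comparison theorem without pro-admissibility. They need a small simplicial category with finite cotensors in which every object lifts against trivial fibrations. Henry [He, §2.4] constructed a semi-model structure on a related completion of a small cylinder category. For strongly $\kappa$-combinatorial model categories, a comparison with the $\mathrm{Ind}_\kappa$-completion is [Ar, Proposition 4.13].

To my knowledge, no comparison theorem was available for arbitrary weak fibration categories, or even for arbitrary model categories.

### New results

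We use Cisinski's *∞-categories with weak equivalences and fibrations*, recalled in §2.2. They include all weak fibration categories, all model categories and all of Brown's categories of fibrant objects. They need not have finite limits or be locally small.

**Theorem A.** *Let $C$ be any ∞-category with weak equivalences and fibrations. Let $\Gamma=\mathrm{Pro}(\gamma)$, and let $\mathbf W$ be the class of maps that $\Gamma$ inverts.*

1. *The functor $\Gamma$ induces an equivalence*
$$\mathrm{Pro}(C)[\mathrm{Lw}(W)^{-1}]\ \simeq\ \mathrm{Pro}(C[W^{-1}]).$$
2. *The class $\mathbf W$ is the smallest class that contains $\mathrm{Lw}(W)$ and satisfies two-out-of-six.*
3. *With $\mathbf W$ as weak equivalences, $\mathrm{Pro}(C)$ is again an ∞-category with weak equivalences and fibrations. Its fibrations include the levelwise fibrations between levelwise fibrant objects.*

Two-out-of-six means that if $gf$ and $hg$ lie in the class, then so do $f$, $g$, $h$ and $hgf$. The theorem of [BHH] is a special case of Theorem A (Corollary 4.3).

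**Theorem B.** *In each of the following cases, $\mathrm{Pro}(C)$ has a Quillen model structure with weak equivalences $\mathbf W$, and hence with underlying ∞-category $\mathrm{Pro}(C_\infty)$.*

1. *$C$ is a small weak fibration category. The opposite model category is then combinatorial.*
2. *$C$ is a left proper model category. The cofibrations are then $\mathrm{Lw}(\mathrm{Cof})$.*

*This structure equals the induced one whenever the latter exists.*

**Theorem C.**

1. *For simplicial sets with the Joyal model structure, the strict model structure on the pro-category does not exist. There is also a small weak fibration category with no induced model structure. Neither category is pro-admissible.*
2. *There is a small weak fibration category for which the induced model structure exists and $\mathrm{Lw}(W)\subsetneq\mathbf W$.*

Theorem C settles both questions in [BHH, Remark 4.3.8]. It also gives a model category with no strict model structure; Barnea and Schlank remarked that they knew of none [BS2, Introduction]. Theorem B(2) nevertheless applies to the Joyal structure and gives a model category of pro-∞-categories. I do not know whether left properness can be dropped from Theorem B(2). Theorem A does not need it.

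### Method and credit

We rigidify diagrams in $C_\infty$ indexed by cofinite posets, one vertex at a time, and then apply Cisinski's approximation theorem to $\Gamma$ itself. Such Reedy inductions are classical for factorizations [EH, Is2, RB] and for finite diagrams [Ci, Chapter 7]. The fibrations in Theorem A(3) are modelled on Rezk's sharp maps [Re]. The use of fibrations between fibrant objects as generators in Theorem B follows [He, BM].

**Sections 2–5 prove the dual statements, about cofibrations and ind-objects.**

## 2. Preliminaries

We use quasi-categories and call their invertible morphisms isomorphisms. "Small" refers to a fixed universe, and our ∞-categories belong to a larger one. Factorizations in model categories need not be functorial.

### 2.1 Ind-objects

Let $\mathrm{Ind}(A)$ be the closure of $A$ under small filtered colimits in presheaves of large spaces, and put $\mathrm{Pro}(A)=\mathrm{Ind}(A^{\mathrm{op}})^{\mathrm{op}}$. This agrees with [BHH, §3.2] for locally small $A$. A poset is *cofinite* if each element has finitely many predecessors. We use two facts from [HTT, §5.3].

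**(I1)** Every ind-object is the colimit of a diagram $P\to A$, with $P$ a small cofinite directed poset. The objects of $A$ are compact, so
$$\mathrm{Map}(\operatorname{colim}x_p,\operatorname{colim}y_q)\simeq\lim_p\operatorname{colim}_q\mathrm{Map}(x_p,y_q).$$
In particular, $\mathrm{Ind}$ preserves fully faithful functors, and $A\to\mathrm{Ind}(A)$ preserves the finite colimits that exist.

**(I2)** $\mathrm{Ind}(\mathrm{Fun}(\Delta^1,A))\simeq\mathrm{Fun}(\Delta^1,\mathrm{Ind}(A))$ [HTT, 5.3.5.15].

These facts pass from small to large $A$. Indeed, consider the small simplicial subsets $A'\subset A$ that are ∞-categories. Any small family of them has an upper bound, so the colimit over all $A'$ commutes with the small limits in (I1). Hence $\mathrm{Ind}(A)=\operatorname{colim}\mathrm{Ind}(A')$.

For a class $S$ of arrows of $A$, let $\mathrm{Ind}(S)$ be the class of arrows isomorphic to a small filtered colimit of arrows in $S$. This is the dual of $\mathrm{Lw}(S)$. By compactness, every square from an arrow of $A$ to an arrow in $\mathrm{Ind}(S)$ factors through an arrow in $S$.

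**Lemma 2.1.** *Let $A'\subset A$ be a full subcategory. Let $Y\leftarrow X\to X'$ be a span with $X\to Y$ in $\mathrm{Ind}(S)$ and $X'\in\mathrm{Ind}(A')$. Then it is an iterated filtered colimit of spans $b\leftarrow a\to a'$ with $a\to b$ in $S$ and $a'\in A'$.*

*Proof.* Write $X\to Y$ as $\operatorname{colim}(a_p\to b_p)$. The span is the colimit of the spans $b_p\leftarrow a_p\to X'$. Write $X'=\operatorname{colim}a'_q$ over a directed poset. For fixed $p$, the map $a_p\to X'$ factors through some $a'_{q_0}$. The $p$-th span is then the colimit of the spans $b_p\leftarrow a_p\to a'_q$ for $q\ge q_0$. ∎

A filtered colimit of pushout squares is a pushout square. So $\mathrm{Ind}(A)$ has finite colimits if $A$ does.

**Lemma 2.2.** *Let $F\colon A\to E$ and $G\colon B\to E$ be functors, extended to ind-objects. Let $X\in\mathrm{Ind}(A)$, $Y\in\mathrm{Ind}(B)$ and $u\colon FX\to GY$. Then there are a cofinite directed poset $P$, diagrams $X_\bullet\colon P\to A$ and $Y_\bullet\colon P\to B$ with colimits $X$ and $Y$, and a natural transformation $FX_\bullet\to GY_\bullet$ with colimit $u$.*

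*Proof.* Form the relative join $N=(A\star B)\times_{E\star E}(E\times\Delta^1)$. It is an ∞-category with full subcategories $A$ and $B$, and
$$\mathrm{Map}_N(a,b)=\mathrm{Map}_E(Fa,Gb),\qquad \mathrm{Map}_N(b,a)=\varnothing .$$
The projection $N\to E$ extends $F$ and $G$. By (I1), $u$ comes from an arrow $X\to Y$ in $\mathrm{Ind}(N)$. By (I2), this arrow is a colimit of arrows $x_p\to y_p$ of $N$ over a cofinite directed poset.

No object of $B$ maps to $X$, so every $x_p$ lies in $A$. Some object of $B$ maps to $Y$, so some $y_{p_0}$ lies in $B$. Then $y_p\in B$ for all $p\ge p_0$. Restrict to these indices and project to $E$. ∎

### 2.2 Localizations

An *∞-category with weak equivalences and cofibrations* [Ci, dual of 7.4.12] is an ∞-category $C$ with an initial object $\varnothing$ and subcategories $W$ and $\mathrm{Cof}$ containing the isomorphisms. An object $x$ is *cofibrant* if $\varnothing\to x$ is a cofibration. The axioms are as follows.

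* **(C1)** $W$ satisfies two-out-of-three.
* **(C2)** Let $a\to b$ be a cofibration and $a\to a'$ any map, with $a$ and $a'$ cofibrant. Then the pushout $b'$ exists and $a'\to b'$ is a cofibration. It lies in $W$ if $a\to b$ does.
* **(C3)** Every map with cofibrant source factors as a cofibration followed by a map in $W$.

Let $C_c$ be the full subcategory of cofibrant objects and $I$ the class of cofibrations between them. Put $D=C[W^{-1}]$, with localization functor $\gamma\colon C\to D$. We use two known results.

**(L1)** [Ci, 7.5.6, 7.5.18] The functor $C_c[W^{-1}]\to D$ is an equivalence, and $D$ has finite colimits. The functor $\gamma$ preserves $\varnothing$ and the pushouts in (C2).

**(L2)** [Ci, §7.2], [Nu, §3] For cofibrant $x$ and $y$, the space $\mathrm{Map}_D(\gamma x,\gamma y)$ is the classifying space of the ∞-category of cospans $x\xrightarrow{g}z\xleftarrow{s}y$ with $s\in I\cap W$. Such a cospan represents $\gamma(s)^{-1}\gamma(g)$.

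**Lemma 2.3.** *Let $x$ be cofibrant.*

*(a) Every map $\gamma x\to d$ is isomorphic under $\gamma x$ to the image of a cofibration $x\to z$.*

*(b) If $f\colon x\to y$ is a map in $C_c$ and $\gamma f$ is invertible, there is a cofibration $g\colon y\to z$ with $gf\in W$.*

*Proof.* (a) We may assume that $d=\gamma y$ with $y$ cofibrant. Write the map as $\gamma(s)^{-1}\gamma(g)$ and factor $g$ by (C3).

(b) Write $\gamma(f)^{-1}=\gamma(s)^{-1}\gamma(g)$. The cospans $(gf,s)$ and $(\mathrm{id},\mathrm{id})$ both represent $\mathrm{id}_{\gamma x}$, so they lie in one component. By (C1), a morphism of cospans is a weak equivalence on middle terms. So the condition that the first leg lies in $W$ is constant on components, and $gf\in W$. Now replace $g$ by the first map in a factorization (C3). ∎

The next lemma is a form of Cisinski's approximation theorem [Ci, 7.6.15]. We include its short proof.

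**Lemma 2.4.** *Let $E$ have finite colimits. Let $F\colon C\to E$ preserve $\varnothing$ and the pushouts in (C2), and suppose that $F$ inverts exactly the maps in $W$. Suppose that for cofibrant $x$, every map $Fx\to e$ is isomorphic under $Fx$ to the image of a map $x\to y$. Then $F$ induces an equivalence $G\colon D\to E$.*

*Proof.* By Lemma 2.3(a), every arrow or span in $D$ is isomorphic to the image of an arrow or span of maps in $I$. So $G$ is conservative and preserves finite colimits. Each functor $D_{a/}\to E_{Ga/}$ is essentially surjective. Taking $a$ initial shows that $G$ is essentially surjective.

Given $u\colon Ga\to Gb$, lift $(u,\mathrm{id})\colon G(a\sqcup b)\to Gb$ to a map $(f,s)\colon a\sqcup b\to c$. Then $s$ is invertible and $G(s^{-1}f)\simeq u$. So $G$ is surjective on $\pi_0$ of mapping spaces.

The properties just used pass to coslices. Apply the conclusion to the coslice under $S^{n-1}\otimes a$, for $n\ge0$. It says that $\mathrm{Map}(a,b)\to\mathrm{Map}(Ga,Gb)$ has the lifting property against $S^{n-1}\to *$ in the ∞-category of spaces. This map is therefore an equivalence. ∎

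## 3. Rigidifying diagrams

Fix $C$ as in §2.2 and a small cofinite poset $P$. For $p\in P$, let $K_p$ be the finite poset of elements of $P\times[1]$ strictly below $(p,1)$.

Regard a map $i\colon X\to Z$ in $\mathrm{Fun}(P,C_c)$ as a functor $F\colon P\times[1]\to C_c$. Call $i$ a *Reedy cofibration* if the following hold for every $p$:

* the colimit $M_p$ of $F|K_p$ exists in $C$, is cofibrant, and is preserved by $\gamma$;
* the map $M_p\to Z_p$ is a cofibration.

**Proposition 3.1.** *Reedy cofibrations are levelwise cofibrations. Moreover, let $X\colon P\to C_c$ be any diagram.*

*(a) Every map $X\to Y$ in $\mathrm{Fun}(P,C)$ factors as a Reedy cofibration followed by a levelwise weak equivalence.*

*(b) Every map $\gamma X\to T$ in $\mathrm{Fun}(P,D)$ is isomorphic under $\gamma X$ to the image of a Reedy cofibration $X\to Z$.*

*(c) If $k\colon X'\to X$ is a map in $\mathrm{Fun}(P,C_c)$ and $\gamma k$ is invertible, there is a Reedy cofibration $i\colon X\to Z$ with $ik$ levelwise in $W$.*

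*Proof.* Choose a well-ordering of $P$ that extends its partial order. For an initial segment $S$, put
$$Q_S=(P\times\{0\})\cup(S\times\{1\}).$$
We construct $F$ on $Q_S$ by transfinite induction, starting from $X$ and taking unions at limit stages. Suppose that $F$ is defined on $Q_S$ and satisfies the Reedy conditions at each element of $S$. Let $p$ be the next element.

*The object $M_p$ exists.* The poset $P_{\le p}\times\{0\}$ has a greatest element. So the colimit of $F$ over it is $X_p$, and every functor preserves this colimit. We obtain $K_p$ by adding the finitely many elements $(r,1)$ with $r<p$, in the order of the well-ordering. On nerves, each addition is a pushout along $K_r\subset K_r^{\triangleright}$.

By [HTT, 4.4.2.2], each addition changes the colimit by a pushout of the cofibration $M_r\to Z_r$. By (C2) and (L1), these pushouts exist, are cofibrant, and are preserved by $\gamma$. Thus $M_p$ has the required properties, and
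$$X_p\to M_p\ \text{ is a finite composite of pushouts of the maps }M_r\to Z_r,\ r<p.\tag{$*$}$$
This also proves the first assertion.

*Extending $F$.* The nerve of $Q_{S\cup\{p\}}$ is the pushout of the nerve of $Q_S$ along $K_p\subset K_p^{\triangleright}$. So extending $F$ means choosing a cocone on $F|K_p$, or equivalently a map out of $M_p$. We must choose a cofibration.

We use the following observation. If $\pi\colon E\to B$ is an isofibration and $H\colon K\to E$ is a diagram, then $E_{H/}\to B_{\pi H/}$ is an isofibration. Indeed, it is a left fibration followed by a base change of $\pi$ [HTT, 2.1.2.1]. So a cocone on $\pi H$ that lifts up to isomorphism lifts strictly.

(a) Regard the given map as a functor $G\colon P\times[1]\to C$. We lift $G$ along the isofibration $\mathrm{ev}_1\colon\mathrm{Fun}(\Delta^1,C)\to C$ to a transformation $F\to G$ that is the identity on $P\times\{0\}$. At stage $p$, the composite cocone $F|K_p\to G|K_p\to Y_p$ gives a map $M_p\to Y_p$. Factor it by (C3) as $M_p\to Z_p\to Y_p$. This gives a cocone on $(F\to G)|K_p$ with vertex $Z_p\to Y_p$. It lifts the cocone of $G$ up to isomorphism, so the observation applies.

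(b) Replacing $C$ by an equivalent ∞-category, we may assume that $\gamma$ is an isofibration. Regard the given map as a functor $G\colon P\times[1]\to D$. We construct $F$ with $\gamma F=G$. Since $\gamma$ preserves the colimit $M_p$, the cocone of $G$ at $(p,1)$ corresponds to a map $\gamma M_p\to T_p$. By Lemma 2.3(a), this map lifts up to isomorphism to a cofibration $M_p\to Z_p$. The observation applies again.

(c) We maintain two further conditions for $r\in S$: the map $X'_r\to Z_r$ lies in $W$, and $\gamma$ inverts $M_r\to Z_r$. By $(*)$, $\gamma$ inverts $X_p\to M_p$, and hence also $X'_p\to M_p$. Lemma 2.3(b) gives a cofibration $M_p\to Z_p$ such that $X'_p\to Z_p$ lies in $W$. By two-out-of-three, $\gamma$ inverts $M_p\to Z_p$. ∎

## 4. Proof of Theorem A

Let $\Gamma=\mathrm{Ind}(\gamma)\colon\mathrm{Ind}(C)\to\mathrm{Ind}(D)$, and let $\mathbf W$ be the class of maps that it inverts. This class contains $\mathrm{Ind}(W)$, satisfies two-out-of-six, and is closed under retracts and filtered colimits. Lemma 2.2 and Proposition 3.1(a) give the following factorization.

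**(F)** Every map $X\to Y$ with $X\in\mathrm{Ind}(C_c)$ factors as a map in $\mathrm{Ind}(I)$ followed by a map in $\mathrm{Ind}(W)$.

**Proposition 4.1.** *There is a class of cofibrations, containing $\mathrm{Ind}(I)$, that makes $(\mathrm{Ind}(C),\mathbf W)$ an ∞-category with weak equivalences and cofibrations. The functor $\Gamma$ induces an equivalence $\mathrm{Ind}(C)[\mathbf W^{-1}]\simeq\mathrm{Ind}(D)$.*

*Proof.* The cofibrations are the isomorphisms, together with the maps $X\to Y$ in $\mathrm{Ind}(C_c)$ that have the following property. For every map $X\to X'$ in $\mathrm{Ind}(C_c)$, the pushout $Y\sqcup_XX'$ exists in $\mathrm{Ind}(C)$, lies in $\mathrm{Ind}(C_c)$, and is preserved by $\Gamma$.

By the pasting law, this class is closed under composition and under such pushouts. Since $\Gamma$ preserves these pushouts, the cobase change of a cofibration in $\mathbf W$ lies in $\mathbf W$. Lemma 2.1, (C2) and (L1) show that every map in $\mathrm{Ind}(I)$ is a cofibration. In particular, the cofibrant objects are exactly those of $\mathrm{Ind}(C_c)$. So (C1) and (C2) hold, and (C3) follows from (F).

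We apply Lemma 2.4 to $\Gamma$. Its target has finite colimits by (L1) and Lemma 2.1. The functor $\Gamma$ preserves the initial object and, by construction, the pushouts in (C2). Finally, let $X\in\mathrm{Ind}(C_c)$ and $u\colon\Gamma X\to T$. By Lemma 2.2, $u$ is the colimit of a map $\gamma X_\bullet\to T_\bullet$, where $X_\bullet\colon P\to C_c$ has colimit $X$. Lift this map by Proposition 3.1(b) and pass to the colimit. The result is a map $X\to Z$ whose image is isomorphic to $u$ under $\Gamma X$. ∎

It remains to show that the levelwise weak equivalences generate $\mathbf W$.

**Lemma 4.2.** *If $f\colon X\to Y$ lies in $\mathrm{Ind}(I)\cap\mathbf W$, there is a map $g\colon Y\to Z$ in $\mathrm{Ind}(I)\cap\mathbf W$ with $gf\in\mathrm{Ind}(I\cap W)$.*

*Proof.* We first find a presentation of $f$ that has a retraction in a diagram category of $D$.

Let $E$ be the ∞-category of triples $(c,d,\gamma c\to d)$ with $c\in C$ and $d\in D$. Its mapping spaces are
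$$\mathrm{Map}(c,c')\times_{\mathrm{Map}(\gamma c,d')}\mathrm{Map}(d,d').$$
Limits and filtered colimits of spaces commute with pullbacks. So by (I1), $\mathrm{Ind}(E)$ embeds fully faithfully in the ∞-category of triples $(U,T,\Gamma U\to T)$ with $U\in\mathrm{Ind}(C)$ and $T\in\mathrm{Ind}(D)$.

Regard $I$ as a full subcategory of $\mathrm{Fun}(\Delta^1,C)$. Define $F\colon I\to E$ and $G\colon C_c\to E$ by
$$F(i\colon x\to y)=(x,\gamma y,\gamma i),\qquad G(x)=(x,\gamma x,\mathrm{id}).$$
Since $\Gamma f$ is invertible, $(\mathrm{id}_X,\Gamma f)\colon GX\to Ff$ is an isomorphism in $\mathrm{Ind}(E)$. Apply Lemma 2.2 to its inverse. Over a cofinite directed poset $P$ we obtain:

* a map $f_\bullet\colon X_\bullet\to Y_\bullet$, levelwise in $I$, with colimit $f$;
* a map $t\colon X_\bullet\to X'_\bullet$ in $\mathrm{Fun}(P,C_c)$ whose colimit is invertible;
* a map $r\colon\gamma Y_\bullet\to\gamma X'_\bullet$ and a homotopy $r\circ\gamma f_\bullet\simeq\gamma t$ in $\mathrm{Fun}(P,D)$.

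Let $f'_\bullet\colon X'_\bullet\to Y'_\bullet$ be the levelwise pushout of $f_\bullet$ along $t$. It is levelwise in $I$. Its colimit is isomorphic to $f$, because the colimit of $t$ is invertible. Since $\gamma$ preserves this pushout, $r$ and the identity define a retraction $\gamma Y'_\bullet\to\gamma X'_\bullet$ of $\gamma f'_\bullet$.

By Proposition 3.1(b), this retraction lifts to a levelwise cofibration $g_1\colon Y'_\bullet\to Z'_\bullet$. Then $\gamma(g_1f'_\bullet)$ is invertible. By Proposition 3.1(c), there is a levelwise cofibration $g_2\colon Z'_\bullet\to Z_\bullet$ such that $g_2g_1f'_\bullet$ is levelwise in $W$. Let $g$ be the colimit of $g_2g_1$. Then $g\in\mathrm{Ind}(I)$ and $gf\in\mathrm{Ind}(I\cap W)$. Two-out-of-three gives $g\in\mathbf W$. ∎

**Proof of Theorem A.** Part (3) is contained in Proposition 4.1.

For (2), let $V$ be a class that contains $\mathrm{Ind}(W)$ and satisfies two-out-of-six. It contains the isomorphisms, so it satisfies two-out-of-three. Let $f\colon X\to Y$ lie in $\mathbf W$. Applying (F) to $\varnothing\to X$ gives a map $X'\to X$ in $\mathrm{Ind}(W)$ with $X'\in\mathrm{Ind}(C_c)$. Applying (F) to $X'\to Y$ then reduces the claim $f\in V$ to the case $f\in\mathrm{Ind}(I)\cap\mathbf W$. In that case, two applications of Lemma 4.2 give maps $g$ and $h$ with $gf,hg\in\mathrm{Ind}(W)$. Hence $f\in V$.

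For (1), note that the maps inverted by any functor satisfy two-out-of-six. By (2), a functor inverts $\mathrm{Ind}(W)$ if and only if it inverts $\mathbf W$. So the two localizations agree, and Proposition 4.1 applies. ∎

**Corollary 4.3.** *If $C$ is a weak fibration category and the induced model structure on $\mathrm{Pro}(C)$ exists, then its class of weak equivalences is $\mathbf W$.*

*Proof.* Its weak equivalences contain $\mathrm{Lw}(W)$, and each of them is a composite of two maps in $\mathrm{Lw}(W)$ [BHH, 4.3.1, 4.3.5]. They satisfy two-out-of-six, as in any model category. Apply Theorem A(2). ∎

## 5. Proof of Theorem B

In this section $C$ is a weak cofibration category, that is, the opposite of a weak fibration category. Then $\mathrm{Ind}(C)$ is an ordinary cocomplete category. As before, $I$ is the class of cofibrations between cofibrant objects of $C$. Let $J$ be the class of *all* trivial cofibrations of $C$.

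For a class $S$ of maps, write $\mathrm{inj}(S)=S^\perp$ and $\mathrm{cof}(S)={}^\perp(S^\perp)$ in $\mathrm{Ind}(C)$. Write $\mathrm{cell}(S)$ for the transfinite composites of pushouts of maps in $S$. An object is *$J$-injective* if maps into it extend along every map in $J$.

**Lemma 5.1.** *(a) $\mathrm{cell}(J)\subset\mathbf W$.*

*(b) Every map $X\to Y$ receives a commutative square from a map $X'\to Y'$ in $\mathrm{cell}(I)$, with $X'\to X$ and $Y'\to Y$ in $\mathbf W$.*

*Proof.* (a) The class $J$ is stable under all pushouts in $C$. So by Lemma 2.1, the pushouts of maps in $J$ in $\mathrm{Ind}(C)$ lie in $\mathbf W$. The class $\mathbf W$ is closed under transfinite composition, since $\Gamma$ preserves filtered colimits.

(b) Apply (F) twice, as in the proof of Theorem A. The map $X'\to Y'$ so obtained is the colimit of a Reedy cofibration $F\colon P\times[1]\to C_c$. It is the transfinite composite of the maps between the objects $\operatorname{colim}_{Q_S}F$ of $\mathrm{Ind}(C)$, as $S$ runs over the initial segments. Each step is a pushout of a map $M_p\to Z_p$ in $I$. ∎

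Let $\mathcal T$ be the class of maps in $\mathrm{inj}(J)\cap\mathbf W$ with $J$-injective target.

**Lemma 5.2.** $\mathcal T\subset\mathrm{inj}(I)$.

*Proof.* Consider a square from $a\to b$ in $I$ to $\pi\colon X\to Y$ in $\mathcal T$. Present $\pi$ as a map $X_\bullet\to Y_\bullet$ over a cofinite directed poset. After restricting to the indices above a fixed one, the square comes from a map out of the constant diagram $a\to b$.

Use Proposition 3.1(a) to form factorizations
$$a\to X'_\bullet\to X_\bullet,\qquad X'_\bullet\sqcup_ab\to Y'_\bullet\to Y_\bullet .$$
In the colimit, our square factors through a map $f\colon X'\to Y'$ in $\mathrm{Ind}(I)\cap\mathbf W$. By Lemma 4.2, there are maps $g\colon Y'\to Z$ and $h\colon Z\to T$ with $gf,hg\in\mathrm{Ind}(J)$.

The square from $a\to b$ to $gf$ factors through a map $j\colon x\to z$ in $J$. We get a map $b\sqcup_ax\to Y'$. Together with $z\to Z\to T$, it forms a square from $b\sqcup_ax\to z$ to $hg$. This square factors in turn through a map $y\to t$ in $J$.

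Since $Y$ is $J$-injective, the composite $y\to Y'\to Y$ extends over $t$. Let $v\colon z\to t\to Y$ be the resulting map. Its restriction to $b\sqcup_ax$ is the composite $b\sqcup_ax\to Y'\to Y$. So $v$ and $x\to X'\to X$ form a square from $j$ to $\pi$. This square has a lift $z\to X$. The composite $b\to z\to X$ solves the original lifting problem. ∎

### The small case

We use Smith's theorem [Be, §1]. Let $\mathbf W$ be an accessible, accessibly embedded class of arrows in a locally presentable category. Assume that it is closed under retracts and satisfies two-out-of-three. Let $I^+$ be a set of maps such that

1. $\mathrm{inj}(I^+)\subset\mathbf W$, and
2. $\mathrm{cof}(I^+)\cap\mathbf W$ is closed under pushouts and transfinite composition.

Then there is a combinatorial model structure with cofibrations $\mathrm{cof}(I^+)$ and weak equivalences $\mathbf W$.

**Proof of Theorem B(1).** Let $C$ be small, so that $\mathrm{Ind}(C)$ is locally presentable. The class $\mathbf W$ is the preimage of the isomorphisms under an accessible functor between accessible ∞-categories. It is therefore accessible and accessibly embedded [HTT, 5.4.6.6].

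Let $I^+$ be the set of cofibrations of $C$ that have the left lifting property against $\mathcal T$. It contains $J$ by definition, and it contains $I$ by Lemma 5.2.

For condition 1, let $\pi\colon X\to Y$ lie in $\mathrm{inj}(I^+)$. The square of Lemma 5.1(b) has a lift $Y'\to X$. Two-out-of-six, applied to $X'\to Y'\to X\to Y$, gives $\pi\in\mathbf W$.

For condition 2, closure under transfinite composition is clear. Let $k\colon A\to B$ lie in $\mathrm{cof}(I^+)\cap\mathbf W$. By the small object argument, choose $j\colon B\to B'$ in $\mathrm{cell}(J)$ with $B'$ a $J$-injective object. Factor $jk=\pi j'$ with $j'\in\mathrm{cell}(J)$ and $\pi\in\mathrm{inj}(J)$.

By Lemma 5.1(a) and two-out-of-three, $\pi\in\mathcal T$. The map $jk$ lies in $\mathrm{cof}(I^+)$, so it lifts against $\pi$ and is a retract of $j'$. Thus $j$ and $jk$ both lie in $\mathrm{cof}(J)$. This class is closed under pushouts and contained in $\mathbf W$. After pushing out along any map $A\to A_1$, the images of $j$ and $jk$ therefore lie in $\mathbf W$. By two-out-of-three, so does the image of $k$.

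Smith's theorem now gives the model structure. Suppose that the induced structure exists. By Corollary 4.3, its weak equivalences are $\mathbf W$, so the maps in $\mathcal T$ are trivial fibrations in it. Hence $I^+$ consists of all cofibrations of $C$. The two structures have the same cofibrations and weak equivalences, so they coincide. ∎

### The one-sided proper case

**Proof of Theorem B(2).** Dually, let $C$ be a right proper model category. Then $\mathrm{Ind}(C)$ is complete and cocomplete [Is1, §11].

Over a cofinite poset, factor each relative latching map as a trivial cofibration followed by a fibration. This is the usual Reedy factorization, as in [Is2]. It shows that every map of $\mathrm{Ind}(C)$ factors as a map in $\mathrm{cell}(J)$ followed by a map in $\mathrm{Ind}(\mathrm{Fib})$.

By compactness, $\mathrm{Ind}(\mathrm{Fib})\subset\mathrm{inj}(J)$. The class $\mathrm{Ind}(\mathrm{Fib})$ is closed under retracts [BHH, 4.1.2], so the retract argument gives equality. Define
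$$\mathbf F=\mathrm{Ind}(\mathrm{Fib})=\mathrm{inj}(J),\qquad \mathbf C={}^\perp(\mathbf F\cap\mathbf W).$$

*Step 1: $I\subset\mathbf C$.* Present $\pi\in\mathbf F\cap\mathbf W$ by a levelwise fibration $X_\bullet\to Y_\bullet$ over a cofinite directed poset. Two Reedy factorizations give a square from it to a levelwise fibration $\widehat X_\bullet\to\widehat Y_\bullet$. Here $\widehat Y_\bullet$ is levelwise fibrant, and $X_\bullet\to\widehat X_\bullet$ and $Y_\bullet\to\widehat Y_\bullet$ are levelwise weak equivalences. The colimit $\widehat\pi$ of this fibration lies in $\mathcal T$.

Consider a square from $a\to b$ in $I$ to $\pi$. By Lemma 5.2, the composite square to $\widehat\pi$ has a lift. By compactness, the original square and this lift are realized compatibly at some index $q$. We obtain a map
$$b\to E:=\widehat X_q\times_{\widehat Y_q}Y_q$$
under $a$ and over $Y_q$. By right properness and two-out-of-three, $X_q\to E$ is a weak equivalence.

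In the model category of objects under $a$ and over $Y_q$, the object $b$ is cofibrant, while $X_q$ and $E$ are fibrant. So $[b,X_q]\cong[b,E]$ is nonempty. Any map $b\to X_q$ in this category gives the required lift.

*Step 2: every map $X\to Y$ factors as a map in $\mathbf C$ followed by a map in $\mathbf F\cap\mathbf W$.* Put $X_0=X$. Given $X_n\to Y$, choose $X'_n\to Y'_n$ as in Lemma 5.1(b). Put $X_{n+1}=X_n\sqcup_{X'_n}Y'_n$, with its induced map to $Y$. Let $X_\infty=\operatorname{colim}X_n$. The map $X\to X_\infty$ lies in $\mathrm{cell}(I)\subset\mathbf C$.

In $\mathrm{Ind}(D)_{/\Gamma Y}$, each map $\Gamma X_n\to\Gamma X_{n+1}$ factors as
$$\Gamma X_n\simeq\Gamma X'_n\to\Gamma Y'_n\to\Gamma X_{n+1},$$
and $\Gamma Y'_n$ is terminal. The sequence is thus interleaved with a sequence of terminal objects, so its colimit is terminal. This says that $X_\infty\to Y$ lies in $\mathbf W$. Factor it as a map in $\mathrm{cell}(J)\subset\mathbf C\cap\mathbf W$ followed by a map in $\mathbf F$. The second map lies in $\mathbf W$ by two-out-of-three.

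*Step 3: the remaining axioms.* We now have both factorizations. The three classes are closed under retracts, and $\mathbf C$ lifts against $\mathbf F\cap\mathbf W$ by definition. Let $k\in\mathbf C\cap\mathbf W$, and write $k=\pi j$ with $j\in\mathrm{cell}(J)$ and $\pi\in\mathbf F$. Then $\pi\in\mathbf W$, so $k$ is a retract of $j$. Hence $k$ lifts against $\mathbf F$.

If the induced structure exists, its fibrations are $\mathrm{inj}(J)$ and its weak equivalences are $\mathbf W$. So it is the structure just constructed. ∎

## 6. Proof of Theorem C

### 6.1 The Joyal model structure

Here we return to pro-objects. For $n\ge0$, let $X_n$ be the simplicial set with the following nondegenerate simplices: one vertex, edges $r_k,s_k$ for $k\ge n$, and triangles $\alpha_k,\beta_k$ for $k\ge n$. The faces are
$$(d_0,d_1,d_2)\,\alpha_k=(r_k,\,1,\,s_k),\qquad(d_0,d_1,d_2)\,\beta_k=(r_k,\,s_{k+1},\,s_k),$$
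where $1$ is the degenerate edge. The inclusions $X_{n+1}\subset X_n$ define a pro-object $X$. Write $\tau_1$ for the fundamental category. We record three properties.

**(i)** *The inclusion of the circle $s_n$ into $X_n$ is a weak homotopy equivalence.* Attach $\alpha_n$ along $\Lambda^2_0$, which adds $r_n$. Then attach $\beta_n$ along $\Lambda^2_1$, which adds $s_{n+1}$. Continuing in this way exhausts $X_n$.

**(ii)** *In $\tau_1X_n$, all edges of $X_{n+1}$ are identities, while $r_n$ and $s_n$ are not invertible.* For $k\ge n$, the relations give $s_{k+1}=r_ks_k=1$, and then $r_{k+1}=r_{k+1}s_{k+1}=1$. For the second claim, let $\tau_1X_n$ act on $\mathbb N$. Let $s_n$ act by $m\mapsto m+1$, let $r_n$ act by $m\mapsto\max(m-1,0)$, and let the other edges act trivially. All relations hold, and neither of these two maps is bijective.

**(iii)** *If $\tau_1K$ is a groupoid, every map $K\to X_0$ sends all edges to the degenerate edge.* Otherwise, let $n$ be least such that $r_n$ or $s_n$ is in the image. The image then lies in $X_n$. So $r_n$ or $s_n$ is invertible in $\tau_1X_n$, contrary to (ii).

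**Proof of Theorem C(1).** Fix a factorization of each map of simplicial sets as a Joyal trivial cofibration followed by a Joyal fibration. Let $C$ be any full subcategory of simplicial sets that contains the $X_n$ and is closed, up to isomorphism, under finite limits and these factorizations. It is a weak fibration category. We may take all simplicial sets, or a small such subcategory obtained by closing up in countably many steps.

We claim that $*\to X$ lies in $\mathbf W$. Use the factorizations to choose a fibrant replacement $X_n\to R$, and then to factor $*\to R$ as $*\to E\to R$. The object $E$ is a contractible Kan complex. The map $E\to R$ lands in the maximal Kan complex $R^\simeq$, and $E\to R^\simeq$ is a Kan fibration.

By (ii), the map $X_{n+1}\to R$ lands in $R^\simeq$ and is null-homotopic there on the circle $s_{n+1}$. By (i), it is null-homotopic in $R^\simeq$, so it lifts to $E$. Hence $\gamma X_{n+1}\to\gamma X_n\simeq\gamma R$ factors through the terminal object $\gamma E$ of $C_\infty$. This holds for every $n$. So the tower $(\gamma X_n)$ is interleaved with a tower of terminal objects, and $\Gamma X$ is terminal. The claim follows.

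Suppose that the induced model structure exists. The map $*\to X$ is a levelwise monomorphism, so it lifts against the trivial fibrations of $C$. It is therefore a cofibration. By the claim and Corollary 4.3, it is a trivial cofibration, so it lifts against all fibrations of $C$.

Factor $*\to X_0$ as a Joyal equivalence $*\to K$ followed by a fibration $K\to X_0$. We obtain a lift $X\to K$ of the projection $X\to X_0$. This means that some inclusion $X_n\subset X_0$ factors through $K$. But $\tau_1K$ is equivalent to a point, which contradicts (iii).

Finally, the induced structure exists for every pro-admissible model category and every small pro-admissible weak fibration category [BHH, 4.2.4, 4.2.5]. So neither of our two choices of $C$ is pro-admissible. ∎

### 6.2 An induced structure with additional weak equivalences

**Proof of Theorem C(2).** We give the dual example. Let $C$ be the subposet of $\mathbb N\times\{0<1<2\}$, with the product order, consisting of
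$$a_n=(n,0)\ \ (n\text{ even}),\qquad b_n=(n,1)\ \ (n\ge0),\qquad c_n=(n,2)\ \ (n\text{ odd}).$$
Call the two coordinates the *height* and the *row*. The least element is $a_0$. Joins are coordinatewise maxima, except that in row 2 the height is rounded up to an odd number. So $C$ has finite colimits.

Let $W$ consist of the maps that preserve height. Let $\mathrm{Cof}$ consist of the maps whose ends are both in rows $\le1$ or both in row 2. We check the axioms of a weak cofibration category.

* Both classes are subcategories, and $W$ satisfies two-out-of-three.
* Let $x\to y$ be a cofibration and $x\le z$. If $z$ is in row 2, so is $z\vee y$. Otherwise $x$, $y$, $z$ and $z\vee y$ all lie in rows $\le1$. So $z\to z\vee y$ is a cofibration.
* The class $J=\mathrm{Cof}\cap W$ consists of the identities and the maps $a_n\to b_n$. A pushout of $a_n\to b_n$ is an identity or a map $a_m\to b_m$.
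* A map that is not a cofibration has the form $x\to c_n$ with $x$ in a row $\le1$. It factors as the cofibration $x\to b_n$ followed by the weak equivalence $b_n\to c_n$.

The category $\mathrm{Ind}(C)$ is equivalent to the poset of ideals of $C$. It consists of $C$ and three elements $a_\infty<b_\infty<c_\infty$ of height $\infty$. Let $V$ be the class of height-preserving maps in it. This class satisfies two-out-of-three and is closed under retracts. It contains $\mathrm{cell}(J)$, which consists of the identities and the maps $a_n\to b_n$ with $n$ even or infinite.

A map fails to lie in $\mathrm{inj}(J)$ exactly when its source is in row 0 and its target is not. So $\mathrm{inj}(J)\cap V$ consists of the identities and the maps $b_n\to c_n$ with $n$ odd or infinite.

These maps lie in $\mathrm{inj}(\mathrm{Cof})$, because a cofibration with source in a row $\le1$ has its target in a row $\le1$. Conversely, let $x\to y$ lie in $\mathrm{inj}(\mathrm{Cof})$. Lifting against the cofibrations out of $a_0$ shows that every element of $C$ in a row $\le1$ that is below $y$ is also below $x$. So $x\to y$ is an identity or a map $b_n\to c_n$. Hence
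$$\mathrm{inj}(\mathrm{Cof})=\mathrm{inj}(J)\cap V.$$

By the recognition theorem for cofibrantly generated model categories [Ho, 2.1.19], there is a model structure with weak equivalences $V$, generating cofibrations $\mathrm{Cof}$ and generating trivial cofibrations $J$. It is the induced structure by [BHH, 4.1.8]. By Corollary 4.3, $V=\mathbf W$.

The map $a_\infty\to c_\infty$ lies in $\mathbf W$. Suppose that it were a filtered colimit of maps $x_p\to y_p$ in $W$. Each $x_p$ would lie in row 0 and so have even height. Each $y_p$ would then lie in a row $\le1$. This gives $\operatorname{colim}y_p\le b_\infty$, a contradiction. So $\mathrm{Ind}(W)\subsetneq\mathbf W$, and $C^{\mathrm{op}}$ is the required example. ∎

## References

* **[Ar]** K. Arakawa, *On the equivalence of two approaches to multiplicative homotopy theories*, arXiv:2603.23018.
* **[Ba]** I. Barnea, *The two out of three property in ind-categories and a convenient model category of spaces*, Theory Appl. Categ. 32 (2017), 620–651.
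* **[BHH]** I. Barnea, Y. Harpaz, G. Horel, *Pro-categories in homotopy theory*, Algebr. Geom. Topol. 17 (2017), 567–643. Numbering follows arXiv:1507.01564.
* **[BS1]** I. Barnea, T. Schlank, *A projective model structure on pro-simplicial sheaves, and the relative étale homotopy type*, arXiv:1109.5477.
* **[BS2]** I. Barnea, T. Schlank, *A new model for pro-categories*, arXiv:1406.6229.
* **[BS3]** I. Barnea, T. Schlank, *Model structures on ind-categories and the accessibility rank of weak equivalences*, arXiv:1407.1817.
* **[Be]** T. Beke, *Sheafifiable homotopy model categories*, Math. Proc. Cambridge Philos. Soc. 129 (2000).
* **[BM]** T. Blom, I. Moerdijk, *Simplicial model structures on pro-categories*, arXiv:2009.07539.
* **[Ci]** D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
* **[EH]** D. Edwards, H. Hastings, *Čech and Steenrod Homotopy Theories with Applications to Geometric Topology*, Lecture Notes in Math. 542, 1976.
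* **[He]** S. Henry, *Algebraic models of homotopy types and the homotopy hypothesis*, arXiv:1609.04622.
* **[Ho]** M. Hovey, *Model Categories*, American Mathematical Society, 1999.
* **[HTT]** J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* **[Is1]** D. Isaksen, *A model structure on the category of pro-simplicial sets*, arXiv:math/0106152.
* **[Is2]** D. Isaksen, *Strict model structures for pro-categories*, arXiv:math/0108189.
* **[Nu]** J. Nuiten, *Localizing ∞-categories with hypercovers*, arXiv:1612.03800.
* **[RB]** A. Rădulescu-Banu, *Cofibrations in homotopy theory*, arXiv:math/0610009.
* **[Re]** C. Rezk, *Fibrations and homotopy colimits of simplicial sheaves*, arXiv:math/9811038.
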